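\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\G{\mathcal G}
\def\q{\mathfrak q}
\def\one{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title[Radial nodal solutions of H\'enon type problems]{Morse index and symmetry breaking for nodal solutions of H\'enon type equations and Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the H\'enon--Lane--Emden system
\[
-\Delta u=|x|^\beta|v|^{q-1}v,\quad -\Delta v=|x|^\alpha|u|^{p-1}u\ \ \text{in }B^N,\qquad u=v=0\ \ \text{on }\partial B^N,
\]
where $B^N\subset\R^N$ is the unit ball and $N\ge2$. We prove that its least energy nodal solutions are nonradial for all $\alpha,\beta\geq0$ and all superlinear subcritical exponents. This follows from a lower bound for the Morse index of radial nodal solutions which requires only that the nonlinearities be superlinear and increase with $|x|$. In particular, the symmetry breaking theorem of Aftalion and Pacella extends to the equation $-\Delta u=K(|x|)|u|^{p-1}u$ with an arbitrary smooth nondecreasing weight.
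\end{abstract}
\maketitle

\section{Introduction}

A basic question on a variational problem in a ball is whether its solutions of least energy are radial. For a superlinear equation, a least energy nodal solution has Morse index two \cite{BW} and is foliated Schwarz symmetric \cite{BWW}. To exclude radial symmetry, it is therefore enough to show that radial nodal solutions have a larger index. Aftalion and Pacella \cite{AP} did this for autonomous equations, by using the derivatives of the solution as test functions; see also \cite{BD,DIP}.

If the equation depends on $|x|$, differentiation produces an extra term which changes sign with the solution, and that argument breaks down. For the H\'enon weight $|x|^\alpha$ \cite{henon}, the difficulty was overcome in \cite{MP} for $N=2$, in \cite{LWZ} for large $\alpha$, and by Amadori and Gladiali \cite{AG} in general. The behavior of the index as $\alpha\to\infty$ was then described by K\"ubler and Weth \cite{KW} and by Leite da Silva and Moreira dos Santos \cite{LM}, whose paper is the starting point of this one. These works depend on the homogeneity of the weight. In particular, the proof in \cite{AG} removes the weight by a change of variables, which is impossible for a general weight, or for a system containing two different powers of $|x|$. We show that monotonicity can replace homogeneity.

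We consider first the H\'enon--Lane--Emden system
\begin{equation}\label{HLE}
\left\{
\begin{aligned}
-\Delta u&=|x|^\beta|v|^{q-1}v&&\text{in }B^N,\\
-\Delta v&=|x|^\alpha|u|^{p-1}u&&\text{in }B^N,\\
u&=v=0&&\text{on }\partial B^N,
\end{aligned}\right.\tag{$S_{\alpha,\beta}$}
\end{equation}
where $B^N\subset\R^N$ is the open unit ball centered at the origin, $N\geq2$, $\alpha,\beta\ge0$ and
\begin{equation}\label{sub}
p,q>0,\qquad pq>1,\qquad \frac1{p+1}+\frac1{q+1}>\frac{N-2}{N}.
\end{equation}
A solution is called nodal if both components change sign. Bonheure, Moreira dos Santos, Ramos and Tavares \cite{BMRT} proved that the energy
\[
E(u,v)=\int_{B^N}\Big(\nabla u\cdot\nabla v-\frac{|x|^\alpha|u|^{p+1}}{p+1}-\frac{|x|^\beta|v|^{q+1}}{q+1}\Big)dx
\]
attains its minimum among nodal solutions, and that the minimizers are foliated Schwarz symmetric. By perturbation from the autonomous scalar equation, they showed that the minimizers are nonradial when $p$ and $q$ are close to each other and $\alpha,\beta$ are small. The general case was left open, even for $\alpha=\beta=0$. Our first result settles it.

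\begin{theorem}\label{thm-main}
Let $N\ge2$ and $\alpha,\beta\ge0$, and assume \eqref{sub}. If $(u,v)$ is a least energy nodal solution of \eqref{HLE}, then neither $u$ nor $v$ is radially symmetric.
\end{theorem}

The choice $q=1$, $\beta=0$ gives the same conclusion for the biharmonic H\'enon equation $\Delta^2u=|x|^\alpha|u|^{p-1}u$ with Navier boundary conditions.

Theorem \ref{thm-main} rests on an estimate which holds for much more general problems. Given $p>0$ and $\alpha\ge0$, we denote by $\F(p,\alpha)$ the class of continuous functions $f:[0,1]\times\R\to\R$, of class $C^1$ in $(0,1]\times(\R\setminus\{0\})$, with the following properties.
\begin{enumerate}[(F1)]
\item $f_z(r,z)\ge p\,f(r,z)/z>0$ for $r\in(0,1]$ and $z\ne0$.
\item For each $z$, the function $r\mapsto r^{-\alpha}|f(r,z)|$ is nondecreasing in $(0,1]$.
\item For each $R>0$ there are $C,\kappa>0$ such that $f_z(r,z)\le C|z|^{\kappa-1}$ for $r\in(0,1]$ and $0<|z|\le R$.
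\end{enumerate}
The main example is $K(r)|z|^{p-1}z$, where $K\in C([0,1])\cap C^1((0,1])$ and $r^{-\alpha}K(r)$ is positive and nondecreasing in $(0,1]$. The largest class is $\F(p,0)$.

Let $f\in\F(p,\alpha)$ and $g\in\F(q,\alpha)$, and let $(u,v)$ be a nontrivial radial $C^2(\overline{B^N})$-solution of
\begin{equation}\label{S}
-\Delta u=g(|x|,v),\quad-\Delta v=f(|x|,u)\ \ \text{in }B^N,\qquad u=v=0\ \ \text{on }\partial B^N.\tag{$S$}
\end{equation}
If $pq\ge1$, then $u$ and $v$ have the same number of nodal sets; see Section \ref{sec-zeros}. The energy of \eqref{S} is strongly indefinite, so the Morse index is taken with respect to the dual functional. Let $\K$ be the inverse of $-\Delta$ with Dirichlet conditions, and set
\begin{gather}
a=f_z(|x|,u),\qquad b=g_z(|x|,v),\notag\\
Q(\varphi,\psi)=\int_{B^N}\big(a\varphi^2+b\psi^2-2a\varphi\,\K(b\psi)\big)dx,\qquad\varphi,\psi\in L^\infty(B^N).\label{Q}
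\end{gather}
We define $m(u,v)$ as the supremum of the dimensions of the subspaces on which $Q$ is negative definite. We write $N_j$ for the dimension of the space of spherical harmonics of degree $j$, so that $N_1=N$.

\begin{theorem}\label{thm-system}
Let $N\geq2$, $f\in\F(p,\alpha)$, $g\in\F(q,\alpha)$ and $pq>1$. If $(u,v)$ is a radial solution of \eqref{S} with $m\ge2$ nodal sets, then
\begin{equation}\label{bound1}
m(u,v)\ge m+\sum_{j=1}^{1+\lfloor\alpha/2\rfloor}N_j\ge N+2.
\end{equation}
If $f$ and $g$ do not depend on $r$, then
\begin{equation}\label{bound2}
m(u,v)\ge m+(m-1)N.
\end{equation}
\end{theorem}

No subcriticality is required here. For \eqref{HLE}, estimate \eqref{bound1} applies with $\min\{\alpha,\beta\}$ in place of $\alpha$.

For the single equation
\begin{equation}\label{P}
-\Delta u=f(|x|,u)\ \ \text{in }B^N,\qquad u=0\ \ \text{on }\partial B^N,\tag{$P$}
\end{equation}
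let $m(u)$ be the usual Morse index, that is, the number of negative Dirichlet eigenvalues of $-\Delta-f_z(|x|,u)$.

\begin{theorem}\label{thm-scalar}
Let $N\ge2$ and $f\in\F(1,\alpha)$. Assume that $f_z$ is continuous in $[0,1]\times\R$ and that the first inequality in {\rm(F1)} is strict. If $u$ is a radial solution of \eqref{P} with $m\ge2$ nodal sets, then
\[
m(u)\ge m+\Big\lfloor\frac m2\Big\rfloor\sum_{j=1}^{1+\lfloor\alpha/2\rfloor}N_j\ge N+2.
\]
In particular, nodal solutions of \eqref{P} with Morse index at most $N+1$ are nonradial.
\end{theorem}

\begin{remark}
We compare these results with earlier work.
\begin{enumerate}[(i)]
\item By Theorem \ref{thm-scalar} and \cite{BW}, the least energy nodal solutions of $-\Delta u=K(|x|)|u|^{p-1}u$ are nonradial for every subcritical $p>1$ and every nondecreasing $K\in C([0,1])\cap C^1((0,1])$ which is positive in $(0,1]$. The case of constant $K$ is due to \cite{AP}, and that of $K(r)=r^\alpha$ to \cite{MP,AG}.
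\item For $f(r,z)=r^\alpha f_0(z)$, the bound in \cite[Theorem 1.1]{AG} has the factor $m-1$ in place of $\lfloor m/2\rfloor$. It agrees with ours for $m=2$ and is better for $m\ge3$. Estimate \eqref{bound2} is the analogue for systems of the bound known for autonomous equations \cite{BD,DIP}.
\item Some restriction on the dependence on $|x|$ is necessary. For $N=2$ and $K(r)=r^\alpha$, the radial eigenvalues of the singular linearized problem considered in \cite{AG,LM} are $(1+\alpha/2)^2$ times those for $\alpha=0$. When $\alpha$ is close to $-2$ they are all larger than $-1$, and there is no nonradial negative direction.
\item We do not decide whether the Morse index of the radial nodal solutions of the H\'enon equation is monotone in the whole range of $\alpha$ when $N\ge3$. For large $\alpha$ this is proved in \cite{KW,LM}.
\end{enumerate}
\end{remark}

The idea of the proofs is the following. As in \cite{AP}, we use $|u'|$ as a test function, but only up to the first zero of $u$. Up to that point the extra term has the good sign. There $|u'|$ is tangent to a multiple of $r^{1-N}$, the radial part of a decaying harmonic function of degree one. We continue with this multiple up to the next extremum of $u$, and then with a multiple of $r^{1-N}|u|$. For a system these pieces cannot be glued, since the zeros and the amplitudes of $u$ and $v$ do not match. We use instead three Green functions which differ by kernels of rank one. The resulting error factorizes, and one free parameter makes it vanish.

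Section \ref{sec-zeros} describes the zeros and the local extrema of radial solutions. In Section \ref{sec-change} we separate variables. Section \ref{sec-scalar} contains the proof of Theorem \ref{thm-scalar}, and Section \ref{sec-negative} the corresponding construction for systems. Theorems \ref{thm-system} and \ref{thm-main} are proved in Sections \ref{sec-osc} and \ref{sec-nehari}, respectively.

\section{Zeros and local extrema of the radial solutions}\label{sec-zeros}

In this section and in the next one, $f\in\F(p,\alpha)$, $g\in\F(q,\alpha)$, $pq\ge1$, and $(u,v)$ is a nontrivial radial solution of \eqref{S}. This covers \eqref{P}, by taking $g=f$ and $v=u$. We regard $u$ and $v$ as functions on $[0,1]$. They satisfy $u'(0)=v'(0)=0$ and
\begin{equation}\label{ode}
(r^{N-1}u')'=-r^{N-1}g(r,v),\qquad(r^{N-1}v')'=-r^{N-1}f(r,u).
\end{equation}
The hypotheses are preserved if $(u,v)$, $f$, $g$ are replaced by $(-u,-v)$, $-f(r,-z)$, $-g(r,-z)$. We refer to this as reversing signs. The next lemma uses a comparison argument which is familiar from uniqueness proofs for the Lane--Emden system; see for instance \cite{dalmasso}.

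\begin{lemma}\label{lem-cone}
We have $u(0)v(0)>0$. Moreover, $u'(r)v'(r)>0$ at every $r\in(0,1]$ where $u(r)v(r)\le0$.
\end{lemma}

\begin{proof}
We first show that $u,u',v,v'$ have no common zero. By (F1), $|f(r,z)|/|z|^p$ is nondecreasing in $|z|$ on each side of $z=0$. Hence $|f(r,u)|\le C|u|^p$, and likewise $|g(r,v)|\le C|v|^q$. Suppose that the four functions vanish at $r_0\in[0,1]$. Let $U$ and $V$ be the maxima of $|u|$ and $|v|$ on $[r_0-\varepsilon,r_0+\varepsilon]\cap[0,1]$. For small $\varepsilon$, integration of \eqref{ode} gives $U\le C\varepsilon^2V^q$ and $V\le C\varepsilon^2U^p$. Since $pq\ge1$, this forces $U=V=0$ if $\varepsilon$ is small enough. The set of common zeros is thus open and closed, and it is empty because the solution is nontrivial.

Next, there is no $r_0\in[0,1)$ at which
\begin{equation}\label{forward}
u\ge0,\quad u'\ge0,\quad v\le0,\quad v'\le0.
\end{equation}
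Indeed, one of these inequalities would be strict, say one of the first two, the other case being analogous. Then $u>0$ immediately to the right of $r_0$. By \eqref{ode} we obtain there, in this order, $v'<0$, $v<0$ and $u'>0$. As long as $u>0>v$, equations \eqref{ode} preserve $u'>0>v'$. So these inequalities hold up to $r=1$, which contradicts $u(1)=0$. Taking $r_0=0$, and reversing signs if necessary, we find that $u(0)v(0)>0$.

Similarly, there is no $r_0\in(0,1]$ at which
\begin{equation}\label{backward}
u\ge0,\quad u'\le0,\quad v\le0,\quad v'\ge0.
\end{equation}
The same reasoning to the left of $r_0$ would give $u>0$ and $v'>0$ in $(0,r_0)$. Then $r^{N-1}v'$ would be positive and decreasing in $(0,r_0)$, although it vanishes at $0$.

Finally, if $uv\le0$ and $u'v'\le0$ at some $r_0\in(0,1)$, then \eqref{forward} or \eqref{backward} holds up to reversing signs. At $r_0=1$ we have $u=v=0$, so the signs can be chosen to give \eqref{backward}.
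\end{proof}

From now on we assume, reversing signs if necessary, that $u(0)>0$ and $v(0)>0$. By Lemma \ref{lem-cone}, the zeros of $u$ and $v$ are simple, and hence finite in number. On each component of $\{uv\le0\}$, the derivatives $u'$ and $v'$ have the same strict sign. The component containing $1$ is therefore $\{1\}$. Across any other component, $u$ and $v$ pass from one common sign to the other, so each of them vanishes there exactly once.

Thus $u$ and $v$ have the same number $m$ of zeros,
\[
r_1<\dots<r_m=1\quad\text{and}\quad s_1<\dots<s_m=1,
\]
and the components of $\{uv\le0\}$ are the closed intervals $J_i$ with endpoints $r_i$ and $s_i$. On $J_i$, both $u'$ and $v'$ have the sign of $(-1)^i$. By \eqref{ode}, $u'$ and $v'$ are negative between $0$ and $J_1$. Between $J_{i-1}$ and $J_i$, the functions $r^{N-1}u'$ and $r^{N-1}v'$ are strictly monotone. So $u$ has exactly one critical point $\rho_i$ there, $v$ has exactly one critical point $\sigma_i$, and
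\begin{equation}\label{order}
\max\{r_{i-1},s_{i-1}\}<\rho_i,\ \sigma_i<\min\{r_i,s_i\},\qquad i=2,\dots,m.
\end{equation}
We set $\rho_1=\sigma_1=0$. Then $|u|$ decreases on $(\rho_i,r_i)$ and increases on $(r_{i-1},\rho_i)$, and the analogous statement holds for $|v|$.

Since the zeros are simple, (F1) and (F3) show that $a$ and $b$ are positive almost everywhere and belong to $L^1(0,1)$.

\section{Spherical harmonics and a change of variables}\label{sec-change}

Write $r_<=\min\{r,s\}$ and $r_>=\max\{r,s\}$. For a real number $j\ge0$, set
\begin{equation}\label{Gj}
\G_j(r,s)=\Big(\frac{r_<}{r_>}\Big)^j\,r_>^{2-N}\int_{r_>}^1\tau^{N-3+2j}\,d\tau .
\end{equation}
This is the Dirichlet Green function of $-\partial_r^2-\frac{N-1}r\partial_r+\frac{j(j+N-2)}{r^2}$ with respect to the measure $s^{N-1}ds$. It is nonincreasing in $j$, and $(rs)^{N-1}\G_j(r,s)$ is bounded. For $\varphi,\psi\in L^\infty(0,1)$, define
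\begin{multline*}
Q_j(\varphi,\psi)=\int_0^1(a\varphi^2+b\psi^2)\,r^{N-1}dr\\
-2\int_0^1\!\!\int_0^1(a\varphi)(r)\,\G_j(r,s)\,(b\psi)(s)\,(rs)^{N-1}dr\,ds .
\end{multline*}
If $Y$ is a spherical harmonic of degree $j$, normalized in $L^2(S^{N-1})$, then $Q(\varphi Y,\psi Y)=Q_j(\varphi,\psi)$. Mutually orthogonal spherical harmonics give pairs which are orthogonal with respect to $Q$.

To treat all degrees $j\le1+\alpha/2$ at once, we use the change of variables of \cite{CG,AG,LM}. It is the identity when $\alpha=0$, which is the only case needed for Theorem \ref{thm-main}. Set
\[
\ell=1+\frac\alpha2,\qquad t=r^\ell,\qquad d=1+\frac{N-2}{\ell}\ge1,
\]
and
\[
\tilde f(t,z)=\ell^{-2}r^{-\alpha}f(r,z),\qquad\tilde g(t,z)=\ell^{-2}r^{-\alpha}g(r,z).
\]
By (F2), $|\tilde f|$ and $|\tilde g|$ are nondecreasing in $t$. In particular, they are bounded when $z$ is bounded. Property (F1) is unchanged. The new coefficients $\tilde a=\tilde f_z(t,u)$ and $\tilde b=\tilde g_z(t,v)$ satisfy
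\[
a\,r^{N-1}dr=\ell\,\tilde a\,t^ddt,\qquad b\,r^{N-1}dr=\ell\,\tilde b\,t^ddt .
\]
Until the end of Section \ref{sec-negative} we work in the variable $t$. We drop the tildes, and keep the names $r_i,s_i,\rho_i,\sigma_i$ for the images of these points. System \eqref{ode} becomes
\begin{equation}\label{odet}
t^du'(t)=-\int_0^t\tau^dg(\tau,v)\,d\tau,\qquad t^dv'(t)=-\int_0^t\tau^df(\tau,u)\,d\tau .
\end{equation}
In particular $|u'|+|v'|\le Ct$, and $u''$ and $v''$ are bounded.

The monotonicity of the nonlinearities enters through the following inequalities.

\begin{lemma}\label{lem-mono}
For $i=1,\dots,m$,
\begin{align*}
|f(t,u(t))|&\le\int_t^{r_i}a\,|u'|\,d\tau\quad\text{in }(\rho_i,r_i),\\
|g(t,v(t))|&\le\int_t^{s_i}b\,|v'|\,d\tau\quad\text{in }(\sigma_i,s_i).
\end{align*}
\end{lemma}

\begin{proof}
On $(\rho_i,r_i)$ we have $\frac d{dt}|f(t,u(t))|=|f|_t(t,u)-a|u'|\ge-a|u'|$, and $f(t,u(t))\to0$ as $t\to r_i$. Integration gives the first inequality. The second is proved in the same way.
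\end{proof}

For a symmetric kernel $\Gamma$, we write
\begin{gather*}
\Gamma\eta(t)=\int_0^1\Gamma(t,\tau)\eta(\tau)\tau^dd\tau,\qquad\langle\xi,\eta\rangle=\int_0^1\xi\eta\,t^ddt,\\
\q_\Gamma(\xi,\eta)=\int_0^1\Big(\frac{\xi^2}a+\frac{\eta^2}b\Big)t^ddt-2\langle\xi,\Gamma\eta\rangle .
\end{gather*}
Let $h(t)=t^{-d}-t$. We use the three kernels
\[
G(t,\tau)=\frac{t_<\,h(t_>)}{d+1},\qquad G_{\rm in}(t,\tau)=\frac{t_<\,t_>^{-d}}{d+1},\qquad G_{\rm out}(t,\tau)=\frac{t_<^{-d}\,h(t_>)}{d+1},
\]
where $t_<$ and $t_>$ are the minimum and the maximum of $t$ and $\tau$. They are related by
\begin{equation}\label{rankone}
G(t,\tau)=G_{\rm in}(t,\tau)-\frac{t\,\tau}{d+1}=G_{\rm out}(t,\tau)-\frac{h(t)h(\tau)}{d+1}.
\end{equation}
By Fubini's theorem,
\begin{align}
G_{\rm in}\eta(t)&=t^{-d}\int_0^ty^d\Big(\int_y^1\eta\,d\tau\Big)dy,\label{Gin}\\
G_{\rm out}\eta(t)&=t^{-d}\int_t^1y^d\Big(\int_0^y\eta\,d\tau\Big)dy.\label{Gout}
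\end{align}
Finally, \eqref{Gj} gives $\G_\ell=G/\ell$ in the new variables. Therefore
\begin{equation}\label{Qell}
Q_\ell(\varphi,\psi)=\ell\,\q_G(a\varphi,b\psi).
\end{equation}

\section{The single equation and proof of Theorem \ref{thm-scalar}}\label{sec-scalar}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-scalar}}]
The restrictions of $u$ to its nodal sets give $m$ radial negative directions with disjoint interiors of supports, since $f_z(|x|,u)u^2>f(|x|,u)u$ almost everywhere.

Let $1\le j\le\ell$, so that $j(j+N-2)\le\ell(\ell+N-2)=\ell^2d$. Let $Y$ be a normalized spherical harmonic of degree $j$, and let $\psi$ be a Lipschitz function of $t$ which vanishes at $0$ and $1$. Then $\psi Y\in H^1_0(B^N)$ and
\[
\int_{B^N}\big(|\nabla(\psi Y)|^2-f_z(|x|,u)\psi^2Y^2\big)dx\le\ell\int_0^1\Big(\psi'^2+\frac{d}{t^2}\psi^2-a\psi^2\Big)t^ddt,
\]
where on the left $f$ denotes the original nonlinearity. For $\Phi=t^d\psi$ we have
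\[
\Big(\psi'^2+\frac d{t^2}\psi^2\Big)t^d=t^{-d}\Phi'^2-d\,\big(t^{-d-1}\Phi^2\big)'.
\]
So the last integral equals
\begin{equation}\label{form}
\int_0^1t^{-d}\big(\Phi'^2-a\Phi^2\big)dt .
\end{equation}

Fix $i\le m-1$ and define the continuous function
\[
\Phi_i=\begin{cases}
t^d|u'|&\text{in }[\rho_i,r_i],\\
c&\text{in }[r_i,\rho_{i+1}],\\
c\,u/u(\rho_{i+1})&\text{in }[\rho_{i+1},r_{i+1}],\\
0&\text{elsewhere},
\end{cases}
\qquad c=r_i^d\,|u'(r_i)|>0.
\]
The function $\psi_i=t^{-d}\Phi_i$ is Lipschitz and vanishes at $0$ and $1$. We estimate \eqref{form} on each of the three intervals.

On $(\rho_i,r_i)$ we have $\Phi_i'=t^d|f(t,u)|$ and $\Phi_i(\rho_i)=0$. By Lemma \ref{lem-mono} and Fubini's theorem,
\[
\int_{\rho_i}^{r_i}t^{-d}\Phi_i'^2\,dt=\int_{\rho_i}^{r_i}|f(t,u)|\,\Phi_i'\,dt\le\int_{\rho_i}^{r_i}a|u'|\Phi_i\,dt=\int_{\rho_i}^{r_i}t^{-d}a\,\Phi_i^2\,dt .
\]
On $(r_i,\rho_{i+1})$ the integrand in \eqref{form} is negative. On $(\rho_{i+1},r_{i+1})$ we use $au^2\ge f(t,u)u$. Since $uu'$ is negative inside this interval and vanishes at its endpoints,
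\begin{align*}
\int_{\rho_{i+1}}^{r_{i+1}}t^{-d}(u'^2-au^2)\,dt&\le\int_{\rho_{i+1}}^{r_{i+1}}t^{-2d}\,(t^duu')'\,dt\\
&=2d\int_{\rho_{i+1}}^{r_{i+1}}t^{-d-1}uu'\,dt<0 .
\end{align*}
Hence \eqref{form} is negative for $\Phi=\Phi_i$.

The functions $\psi_i$ with $i$ odd have disjoint supports, and there are $\lfloor m/2\rfloor$ of them. Multiplying them by an orthonormal basis of the spherical harmonics of degrees $1\le j\le\ell$, and adding the $m$ radial directions, we obtain the theorem.
\end{proof}

\section{A nonradial negative direction for the system}\label{sec-negative}

\begin{proposition}\label{prop-negative}
Let $f\in\F(p,\alpha)$, $g\in\F(q,\alpha)$ and $pq\ge1$. Let $(u,v)$ be a radial solution of \eqref{S} with $m\ge2$ nodal sets. Then there exist nonnegative $\varphi,\psi\in L^\infty(0,1)$ such that $Q_j(\varphi,\psi)<0$ for all $1\le j\le1+\alpha/2$.
\end{proposition}

The pair is assembled from an inner and an outer part:
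\begin{align*}
\xi_0&=a\,|u'|\,\one_{(0,r_1)},&\eta_0&=b\,|v'|\,\one_{(0,s_1)},\\
\xi_1&=\sqrt p\;t^{-d}\,|f(t,u)|\,\one_{(\sigma_2,r_2)},&\eta_1&=\sqrt q\;t^{-d}\,|g(t,v)|\,\one_{(\rho_2,s_2)}.
\end{align*}
Notice that $\xi_1$ starts at the extremum of $v$, and $\eta_1$ at the extremum of $u$. By \eqref{order}, the supports of $\xi_0$ and $\eta_0$ lie to the left of those of $\xi_1$ and $\eta_1$. By (F1), the quotients $\xi_k/a$ and $\eta_k/b$ are bounded. Together with \eqref{rankone} and \eqref{Qell}, this shows that all the integrals below are finite.

\begin{lemma}\label{lem-in}
$\q_{G_{\rm in}}(\xi_0,\eta_0)\le0$.
\end{lemma}

\begin{proof}
We claim that
\[
\int_y^1\eta_0\,d\tau\ge g(y,v(y))\qquad\text{for }0<y<r_1 .
\]
For $y<s_1$ this is Lemma \ref{lem-mono}. If $s_1\le y<r_1$, then $v(y)\le0$, so the right-hand side is nonpositive. By \eqref{Gin} and \eqref{odet}, it follows that
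\[
G_{\rm in}\eta_0\ge-u'=|u'|=\xi_0/a\qquad\text{a.e. in }(0,r_1).
\]
Hence $\langle\xi_0,G_{\rm in}\eta_0\rangle\ge\int_0^1(\xi_0^2/a)\,t^ddt$. Exchanging the roles of $u$ and $v$, and using the symmetry of the kernel, we find that the same number is at least $\int_0^1(\eta_0^2/b)\,t^ddt$. We conclude by adding the two inequalities.
\end{proof}

\begin{lemma}\label{lem-out}
$\q_{G_{\rm out}}(\xi_1,\eta_1)<0$.
\end{lemma}

\begin{proof}
Let $y\in(\rho_2,r_2)$ and $y_*=\min\{y,s_2\}$. We have $v<0$ in $(\rho_2,y_*)$ and $v\ge0$ in $(y_*,y)$. Since $u'(\rho_2)=0$, \eqref{odet} gives
\begin{align*}
u'(y)&\le y^{-d}\int_{\rho_2}^{y_*}\tau^d\,|g(\tau,v)|\,d\tau\\
&<y^{d}\int_{\rho_2}^{y_*}\tau^{-d}\,|g(\tau,v)|\,d\tau=\frac{y^d}{\sqrt q}\int_0^y\eta_1\,d\tau .
\end{align*}
Now let $t\in(r_1,r_2)$ and $t^*=\max\{t,\rho_2\}$. By \eqref{Gout},
\[
t^d\,G_{\rm out}\eta_1(t)>\sqrt q\int_{t^*}^{r_2}u'\,dy=\sqrt q\,|u(t^*)|\ge\sqrt q\,|u(t)| .
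\]
The interval $(\sigma_2,r_2)$ is contained in $(r_1,r_2)$. Using (F1) in the form $|u|\ge p|f(t,u)|/a$, we obtain
\begin{align*}
\langle\xi_1,G_{\rm out}\eta_1\rangle&>\sqrt{pq}\int_{\sigma_2}^{r_2}t^{-d}\,|f(t,u)|\,|u|\,dt\\
&\ge\sqrt{pq}\int_{\sigma_2}^{r_2}t^{-d}\,\frac{p\,f(t,u)^2}{a}\,dt=\sqrt{pq}\int_0^1\frac{\xi_1^2}a\,t^ddt .
\end{align*}
In the same way, $\langle\xi_1,G_{\rm out}\eta_1\rangle>\sqrt{pq}\int_0^1(\eta_1^2/b)\,t^ddt$. We add these inequalities and use $pq\ge1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop-negative}}]
Consider the positive numbers
\[
X_0=\langle\xi_0,t\rangle,\qquad Z_0=\langle\eta_0,t\rangle,\qquad X_1=\langle\xi_1,h\rangle,\qquad Z_1=\langle\eta_1,h\rangle .
\]
The order of the supports and the definition of $G$ give
\[
\langle\xi_0,G\eta_1\rangle=\frac{X_0Z_1}{d+1},\qquad\langle\xi_1,G\eta_0\rangle=\frac{X_1Z_0}{d+1},
\]
while \eqref{rankone} gives
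\begin{align*}
\langle\xi_0,G\eta_0\rangle&=\langle\xi_0,G_{\rm in}\eta_0\rangle-\frac{X_0Z_0}{d+1},\\
\langle\xi_1,G\eta_1\rangle&=\langle\xi_1,G_{\rm out}\eta_1\rangle-\frac{X_1Z_1}{d+1}.
\end{align*}
For $c>0$, set $\xi=c\,\xi_0+\xi_1$ and $\eta=c\,\eta_0+\eta_1$. Since $\xi_0\xi_1=\eta_0\eta_1=0$, we arrive at
\begin{multline*}
\q_G(\xi,\eta)=c^2\,\q_{G_{\rm in}}(\xi_0,\eta_0)+\q_{G_{\rm out}}(\xi_1,\eta_1)\\
+\frac2{d+1}\,(cX_0-X_1)(cZ_0-Z_1).
\end{multline*}
We choose $c=X_1/X_0$. The last term vanishes, and Lemmas \ref{lem-in} and \ref{lem-out} yield $\q_G(\xi,\eta)<0$.

The functions $\varphi=\xi/a$ and $\psi=\eta/b$ are bounded and nonnegative, and $Q_\ell(\varphi,\psi)<0$ by \eqref{Qell}. For $j\le\ell$ we have $\G_j\ge\G_\ell$, and hence $Q_j(\varphi,\psi)\le Q_\ell(\varphi,\psi)<0$.
\end{proof}

\section{Oscillation matrices and proof of Theorem \ref{thm-system}}\label{sec-osc}

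We return to the original variable, that is, we use the notation of Section \ref{sec-change} with $\ell=1$, $t=r$ and $d=N-1$. For a system, test functions with disjoint supports still interact through the Green function. To count negative directions, we use two classical facts from Gantmacher and Krein \cite[Chapter II]{GK}.
\begin{enumerate}[(a)]
\item Let $\Gamma(r,s)=\chi_1(r_<)\chi_2(r_>)$, where $\chi_1,\chi_2$ are positive and continuous in $(0,1)$ and $\chi_1/\chi_2$ is strictly increasing. Then $\det[\Gamma(x_i,y_k)]\ge0$ whenever $x_1<\dots<x_n$ and $y_1<\dots<y_n$. The determinant is positive if $x_i=y_i$ for all $i$.
\item Let a nonsingular $m\times m$ matrix have positive entries and nonnegative minors. Then its eigenvalues are positive and simple, and an eigenvector of the $k$-th largest one has exactly $k-1$ sign changes.
\end{enumerate}
Both $\G_0$ and $G_{\rm in}$ are of the type described in (a).

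\begin{lemma}\label{lem-osc}
Let $\Gamma$ be $\G_0$ or $G_{\rm in}$, and let $A,B\in L^1(0,1)$ be positive almost everywhere. Suppose that $U,V\in C([0,1])$ satisfy $U=\Gamma(BV)$ and $V=\Gamma(AU)$. Suppose also that they have exactly $m$ nodal intervals in $(0,1)$, say $I_1<\dots<I_m$ and $I_1'<\dots<I_m'$, that $I_i\cap I_i'\ne\emptyset$, and that $U$ on $I_i$ and $V$ on $I_i'$ have the sign of $(-1)^{i-1}$. Then there is an $m$-dimensional space of pairs $(\varphi,\psi)\in L^\infty(0,1)^2$ on which
\begin{equation}\label{osc}
\langle A\varphi,\varphi\rangle+\langle B\psi,\psi\rangle-2\langle A\varphi,\Gamma(B\psi)\rangle\le0,
\end{equation}
with equality only for multiples of $(U,V)$.
\end{lemma}

\begin{proof}
Let $\varphi_i$ and $\psi_i$ be the positive multiples of $|U|\one_{I_i}$ and $|V|\one_{I_i'}$ such that $\langle A\varphi_i,\varphi_i\rangle=\langle B\psi_i,\psi_i\rangle=1$. Consider the matrix $C$ with positive entries
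\[
C_{ik}=\langle A\varphi_i,\Gamma(B\psi_k)\rangle .
\]
Each minor of $C$ is an integral, with respect to a positive measure, of determinants of the type in (a). So all minors are nonnegative. Moreover $\det C>0$, because $I_i\cap I_i'$ is a nonempty open interval for each $i$. By the Cauchy--Binet formula, $CC^T$ satisfies the hypotheses of (b).

Write $U=\sum\bar x_i\varphi_i$ and $V=\sum\bar y_i\psi_i$. The equations for $U$ and $V$ give $C\bar y=\bar x$ and $C^T\bar x=\bar y$. Thus $CC^T\bar x=\bar x$, and $\bar x$ has $m-1$ sign changes. By (b), the singular values of $C$ satisfy $\nu_1>\dots>\nu_m=1$.

Let $(x^k)$ and $(y^k)$ be orthonormal bases of $\R^m$ with $Cy^k=\nu_kx^k$ and $C^Tx^k=\nu_ky^k$. The pair $(x^m,y^m)$ is a multiple of $(\bar x,\bar y)$. For $(x,y)=\sum c_k(x^k,y^k)$, $\varphi=\sum x_i\varphi_i$ and $\psi=\sum y_i\psi_i$, the left-hand side of \eqref{osc} equals
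\[
|x|^2+|y|^2-2x\cdot Cy=2\sum_{k=1}^m(1-\nu_k)c_k^2 .
\]
This proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-system}}]
We begin with the radial directions. By Section \ref{sec-zeros}, Lemma \ref{lem-osc} applies to
\[
\Gamma=\G_0,\qquad(U,V)=(u,v),\qquad A=f(r,u)/u,\qquad B=g(r,v)/v .
\]
Here $pA\le a$ and $qB\le b$. For $(\varphi,\psi)\ne0$ in the resulting space, set $\hat\varphi=\sqrt p\,A\varphi/a$ and $\hat\psi=\sqrt q\,B\psi/b$. These functions are bounded, and by \eqref{osc},
\begin{align*}
Q_0(\hat\varphi,\hat\psi)&\le\langle A\varphi,\varphi\rangle+\langle B\psi,\psi\rangle-2\sqrt{pq}\,\langle A\varphi,\G_0(B\psi)\rangle\\
&\le(1-\sqrt{pq})\big(\langle A\varphi,\varphi\rangle+\langle B\psi,\psi\rangle\big)<0 .
\end{align*}
So $Q$ is negative definite on an $m$-dimensional space of radial pairs. Proposition \ref{prop-negative} provides $N_j$ further directions for each integer $1\le j\le1+\alpha/2$. This proves \eqref{bound1}.

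Now suppose that $f$ and $g$ do not depend on $r$, and set $(U,V)=(-u',-v')$. Then
\[
\int_y^1bV\,d\tau=g(v(y)),\qquad\int_y^1aU\,d\tau=f(u(y)).
\]
By \eqref{Gin} and \eqref{odet}, $U=G_{\rm in}(bV)$ and $V=G_{\rm in}(aU)$. According to Section \ref{sec-zeros}, $U$ and $V$ have $m$ nodal intervals with alternating signs, and the $i$-th ones overlap near $J_i$. Lemma \ref{lem-osc} gives an $m$-dimensional space on which $\q_{G_{\rm in}}(a\varphi,b\psi)\le0$, with equality only for multiples of $(U,V)$.

We restrict this space by the linear condition $\langle a\varphi,r\rangle=0$. This excludes $(U,V)$, because
\[
\langle aU,r\rangle=N\,G_{\rm in}(aU)(1)=-Nv'(1)\ne0 .
\]
By \eqref{rankone} and \eqref{Qell}, $Q_1(\varphi,\psi)=\q_{G_{\rm in}}(a\varphi,b\psi)$ on the restricted space. Hence $Q_1$ is negative definite on a space of dimension $m-1$. Multiplying by the $N$ spherical harmonics of degree one and adding the radial directions, we obtain \eqref{bound2}.
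\end{proof}

\section{Least energy nodal solutions and proof of Theorem \ref{thm-main}}\label{sec-nehari}

We recall the dual characterization of the least energy nodal level. For $w=(w_1,w_2)$, let
\begin{multline*}
I(w)=\frac p{p+1}\int_{B^N}|x|^{-\frac\alpha p}|w_1|^{\frac{p+1}p}dx+\frac q{q+1}\int_{B^N}|x|^{-\frac\beta q}|w_2|^{\frac{q+1}q}dx\\
-\int_{B^N}w_1\,\K w_2\,dx,
\end{multline*}
on the space $X$ of the pairs for which the first two integrals are finite. Solutions $(u,v)$ of \eqref{HLE} correspond to critical points of $I$ through
\begin{equation}\label{dual}
w=\big(|x|^\alpha|u|^{p-1}u,\ |x|^\beta|v|^{q-1}v\big),
\end{equation}
and then $I(w)=E(u,v)$. Set
\[
\lambda=\frac{2p(q+1)}{p+q+2pq},\qquad\mu=\frac{2q(p+1)}{p+q+2pq},\qquad\gamma=\lambda\,\frac{p+1}p=\mu\,\frac{q+1}q .
\]
We have $\lambda+\mu=2$, and $\gamma<2$ because $pq>1$. Writing $w_i=w_i^+-w_i^-$, define
\[
\mathcal N=\big\{w\in X:\ w_1^\pm\ne0,\ w_2^\pm\ne0,\ I'(w)(\lambda w_1^\pm,\mu w_2^\pm)=0\big\},
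\]
where the last condition is required for both choices of sign. It is proved in \cite{BMRT} that, under \eqref{sub}, least energy nodal solutions of \eqref{HLE} exist, are classical, and satisfy
\begin{equation}\label{level}
E(u,v)=\inf_{\mathcal N}I .
\end{equation}

The functional $I$ need not be twice differentiable. We therefore use multiplicative perturbations, along which it is smooth.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}}]
If one component of a solution is radial, then so is the other. Suppose, by contradiction, that $(u,v)$ is a radial least energy nodal solution, and let $w$ be given by \eqref{dual}.

The nonlinearities of \eqref{HLE} belong to $\F(p,0)$ and $\F(q,0)$. Proposition \ref{prop-negative} gives bounded radial functions $\varphi,\psi$ with $Q_1(\varphi,\psi)<0$. By dominated convergence, we may assume that $\varphi$ vanishes near the zeros of $u$, and $\psi$ near the zeros of $v$. Let $Y$ be the normalized multiple of $x_1/|x|$, and set
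\[
k_1=\frac{p\,\varphi Y}u,\qquad k_2=\frac{q\,\psi Y}v .
\]
These functions are bounded and odd in $x_1$, and $k_1w_1=a\varphi Y$, $k_2w_2=b\psi Y$. For $(\varepsilon,y,z)$ near $0\in\R^3$, define
\begin{align*}
W_1&=(1+\varepsilon k_1)\big(e^{\lambda y}w_1^+-e^{\lambda z}w_1^-\big),\\
W_2&=(1+\varepsilon k_2)\big(e^{\mu y}w_2^+-e^{\mu z}w_2^-\big),
\end{align*}
and $\Theta(\varepsilon,y,z)=I(W_1,W_2)$.

The function $\Theta$ is smooth. The reflection $x_1\mapsto-x_1$ shows that it is even in $\varepsilon$. Since $W_i$ has the same sign as $w_i$, the pair $(W_1,W_2)$ belongs to $\mathcal N$ if and only if $\Theta_y=\Theta_z=0$. Moreover $\nabla\Theta(0)=0$, because $w$ is a critical point of $I$. Differentiating twice in $\varepsilon$, we find
\begin{equation}\label{second}
\Theta_{\varepsilon\varepsilon}(0)=Q(\varphi Y,\psi Y)=Q_1(\varphi,\psi)<0 .
\end{equation}

Next we check that the Hessian of $\Theta$ with respect to $(y,z)$ is invertible at $0$. We have
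\[
\Theta(0,y,z)=A_+e^{\gamma y}+A_-e^{\gamma z}-B_+e^{2y}-B_-e^{2z}+C_1e^{\lambda y+\mu z}+C_2e^{\mu y+\lambda z},
\]
where $A_\pm>0$, $B_\pm=\int w_1^\pm\K w_2^\pm$, $C_1=\int w_1^+\K w_2^-\geq0$ and $C_2=\int w_1^-\K w_2^+\ge0$. The equation $\Theta_y(0)=0$ reads $\gamma A_+-2B_++\lambda C_1+\mu C_2=0$. Hence, at $0$,
\begin{align*}
\Theta_{yz}&=\lambda\mu(C_1+C_2)\ge0,\\
\Theta_{yy}+\Theta_{yz}&=\gamma^2A_+-4B_++2\lambda C_1+2\mu C_2=\gamma(\gamma-2)A_+<0 .
\end{align*}
Similarly, $\Theta_{zz}+\Theta_{yz}<0$. The Hessian is thus strictly diagonally dominant, and so it is invertible.

By the implicit function theorem, there are smooth functions $y(\varepsilon)$ and $z(\varepsilon)$, vanishing at $0$, along which $\Theta_y=\Theta_z=0$. They are even by uniqueness, so they are $O(\varepsilon^2)$. The corresponding pairs belong to $\mathcal N$, and by \eqref{second} their energy is
\[
\Theta(\varepsilon,y(\varepsilon),z(\varepsilon))=I(w)+\frac{\varepsilon^2}2\,Q_1(\varphi,\psi)+o(\varepsilon^2)<I(w)
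\]
for small $\varepsilon\ne0$. This contradicts \eqref{level}.
\end{proof}

\end{document}
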